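\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\efx}{\mathsf{EFX}}
\newcommand{\efo}{\mathsf{EF1}}
\newcommand{\nsw}{\mathsf{NSW}}
\newcommand{\mnw}{\mathsf{MNW}}
\newcommand{\pieces}{\mathcal P}

\title{Approximate EFX and Nash Welfare:\\ The Entire Tradeoff for Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much Nash welfare must be given up to make an allocation of indivisible goods $\alpha$-$\efx$? For additive valuations, Feldman, Mauras, and Ponitka \cite{fmp} showed that the answer is a factor of $1+\alpha$. For subadditive valuations, the answer was known only for $\alpha\le 1/2$ \cite{fmp} and for $\alpha=1$ \cite{bs}. We determine it for every $\alpha$.

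We prove that for $n$ agents with monotone subadditive valuations and any $\alpha\in(0,1]$, some $\alpha$-$\efx$ allocation retains a $(1+\alpha)^{-(1-1/n)}$ fraction of the maximum Nash welfare. This fraction is optimal for every $n$ and $\alpha$. The allocation leaves fewer than $n$ goods unallocated, and nobody envies the set of those goods. We also obtain complete $\alpha$-$\efo$ allocations with the same guarantee, and show that this is optimal for every $\alpha>1/2$.

The proof lets agents choose from a \emph{menu} of sets. The menu anticipates every set that could later become a reason for strong envy, so an agent who has chosen never needs to choose again unless she is evicted.
\end{abstract}

\section{Introduction}\label{sec:intro}

The mathematical study of fair division goes back to Steinhaus \cite{steinhaus}, who asked how to share a cake among people with different tastes. Much recent work concerns indivisible goods instead; see \cite{survey} for a survey. With such goods envy cannot always be avoided, so envy-freeness has to be relaxed. A second concern is efficiency, since leaving everything unallocated creates no envy and helps no one. This paper determines how far the two aims conflict when valuations are subadditive.

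Suppose that agent $i$ has valuation $v_i$ and receives the bundle $X_i$. For $\alpha\in(0,1]$, the allocation is \emph{$\alpha$-envy-free up to any good} ($\alpha$-$\efx$) if
\[
v_i(X_i)\ \ge\ \alpha\, v_i(X_j\setminus\{g\})\qquad\text{for all agents $i,j$ and all $g\in X_j$}
\]
\cite{unreasonable,pr}. Requiring this for just one good of each nonempty bundle gives the weaker notion $\alpha$-$\efo$ \cite{lipton,budish}. We measure efficiency by the \emph{Nash welfare}, the geometric mean of the values $v_i(X_i)$. For additive valuations, an allocation of maximum Nash welfare is $\efo$ \cite{unreasonable}, but it need not be $\efx$. Caragiannis, Gravin, and Huang \cite{cgh} showed that if goods may be left unallocated, then $\efx$ is compatible with half of the maximum Nash welfare. Garg et al.\ \cite{garg} obtained $\frac12$-$\efx$ and half of the maximum for subadditive valuations.

Two later studies are closest to ours. In the first, Feldman, Mauras, and Ponitka \cite{fmp} asked for the best fraction of the maximum Nash welfare that is compatible with $\alpha$-$\efx$, as a function of $\alpha$. For additive valuations they proved that it is $1/(1+\alpha)$ for every $\alpha$. For subadditive valuations they reached the same fraction for $\alpha\le1/2$. In the second, Barman and Suzuki \cite{bs} settled the endpoint $\alpha=1$: subadditive agents always admit a partial $\efx$ allocation with half of the maximum Nash welfare. For $1/2<\alpha<1$, the best guarantee we are aware of is the fraction $1/2$ inherited from this endpoint. This leaves the following question.
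\begin{quote}
\emph{Is the tradeoff between $\alpha$-$\efx$ and Nash welfare the same for subadditive valuations as for additive ones, for every $\alpha$?}
\end{quote}

We show that it is, and we find the exact worst case for every number of agents (Table~\ref{tab:results}).
\begin{quote}
For $n$ agents with monotone subadditive valuations, the best fraction of the maximum Nash welfare that can be guaranteed together with $\alpha$-$\efx$ is exactly $(1+\alpha)^{-(1-1/n)}$.
\end{quote}
A single argument covers all $\alpha\in(0,1]$. It starts from an arbitrary allocation, and it uses subadditivity in only one inequality. Section~\ref{sec:overview} describes the idea and its relation to earlier algorithms.

\section{Basic Concepts}\label{sec:basic}

An instance consists of agents $1,\dots,n$, a set $M$ of $m$ goods, and a valuation $v_i:2^M\to\mathbb R_{\ge0}$ for each agent. We assume that $v_i(\emptyset)=0$ and that $v_i$ is \emph{monotone}, meaning $v_i(S)\le v_i(T)$ for $S\subseteq T$. We also assume that it is \emph{subadditive}, meaning $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$. Throughout, $\alpha\in(0,1]$ is fixed.

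An \textbf{allocation} is a partition $X=\langle X_0,X_1,\dots,X_n\rangle$ of $M$ into possibly empty sets. Agent $i$ receives the bundle $X_i$, and $X_0$ is the \emph{pool} of unallocated goods. The allocation is \emph{complete} if $X_0=\emptyset$. We write
\[
\nsw(X)=\Big(\prod_{i=1}^n v_i(X_i)\Big)^{1/n},
\]
and $\mnw$ denotes the maximum of $\nsw$ over all allocations, fair or not.

\paragraph{Envied Sets and Safe Sets.}
Fix an allocation $X$. Agent $k$ \emph{envies} a set $S$ if $v_k(S)>v_k(X_k)$, and $S$ is \emph{envied} if some agent envies it. The \emph{envy graph} has an edge $k\to j$ whenever $k$ envies $X_j$. A set $S$ is \emph{safe} if $v_k(X_k)\ge\alpha\,v_k(S\setminus\{g\})$ for all agents $k$ and all $g\in S$. The following facts are immediate.

\begin{observation}\label{obs:safe}
An allocation is $\alpha$-$\efx$ if and only if all of its bundles are safe. A safe set remains safe after any change in which no agent's value decreases. Every set that is not envied is safe, and so is every inclusion-minimal envied set.
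\end{observation}

\paragraph{Homes, Pieces, and the Menu.}
Our main algorithm takes an allocation $A$ with $v_j(A_j)>0$ for all $j$ and gradually cuts it up. It keeps the following data.

\begin{definition}\label{def:state}
A \emph{state} consists of a collection $\pieces$ of nonempty sets of goods, called \emph{pieces}, and of three objects for each agent $j$: a \emph{level} $\ell_j\in\{0,1,2,\dots\}$, a \emph{reserve} $R_j\subseteq A_j$, and a nonempty \emph{home} $H_j\subseteq R_j$. The \emph{target} and the \emph{floor} of $j$ are
\[
t_j=\Big(\frac{\alpha}{1+\alpha}\Big)^{\ell_j}v_j(A_j)
\qquad\text{and}\qquad
f_j=\frac{t_j}{1+\alpha}.
\]
The home $H_j$ is \emph{intact} if $H_j=R_j$, and \emph{trimmed} otherwise. Homes and pieces are called \emph{lots}. The state also records who holds which lot. Each agent holds at most one lot, and each lot has at most one holder. An agent is \emph{at home} if she holds her own home, \emph{away} if she holds any other lot, and \emph{idle} if she holds none.
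\end{definition}

Raising $\ell_j$ by one changes the target of $j$ from $t_j$ to
\begin{equation}\label{eq:next}
t_j-f_j=\alpha f_j .
\end{equation}

\begin{definition}\label{def:menu}
A set $S\subseteq R_j$ is a \emph{cheap subset} of $R_j$ if $v_j(S)<f_j$. The \emph{menu} of a state consists of all proper subsets of lots together with all cheap subsets of reserves.
\end{definition}

The menu always contains $\emptyset$. A cheap subset of $R_j$ need not lie inside $H_j$. The next example shows why such sets are included.

\begin{example}\label{ex:menu}
Let $\alpha=3/4$. Suppose that agent $j$ has level $0$ and reserve $R_j=A_j=\{a,b,c,d\}$, and that she values these goods additively at $3,2,1,1$. Then $t_j=7$ and $f_j=4$. Suppose that her home has been trimmed to $\{a,c\}$. If another agent takes the cheap set $\{a\}$, the algorithm lowers the target of $j$ to $3$ and gives her a new home, say $\{b,c\}$. The set $\{b\}$ is now a proper subset of a lot, although $b$ belonged to no lot before. But $\{b\}$ was cheap, so it was on the menu all along.
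\end{example}

\subsection{A General Framework of Our Algorithms}

We give two algorithms, and both have the form of Algorithm~\ref{alg:frame}. For each we specify four update rules, the properties that the rules preserve, and a potential $\phi$. The potential is a vector, compared lexicographically. It takes finitely many values and increases with every update, so the loop terminates. Primes denote objects after an update.

\begin{algorithm}[ht]
\caption{The common form of our algorithms}\label{alg:frame}
set up the initial state\;
\While{some update rule is applicable}{
  apply the applicable rule with the smallest number\;
}
perform the final step and return the resulting allocation\;
\end{algorithm}

\section{Results Overview}\label{sec:overview}

Let $\beta=(1+\alpha)^{-(1-1/n)}$. We prove the following for monotone subadditive valuations.
\begin{itemize}
\item Every allocation $A$ can be turned into an $\alpha$-$\efx$ allocation of Nash welfare at least $\beta\cdot\nsw(A)$ (Theorem~\ref{thm:main}). No larger fraction is possible, even for additive valuations (Theorem~\ref{thm:efxlower}).
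\item We can require in addition that the pool has at most $n-1$ goods and that nobody envies it (Theorem~\ref{thm:charity}).
\item Some complete allocation is $\alpha$-$\efo$ and $\min\{\alpha,\frac12\}$-$\efx$, and has Nash welfare at least $\beta\cdot\mnw$ (Theorem~\ref{thm:complete}). For $\alpha>1/2$, no larger fraction is possible even if only $\alpha$-$\efo$ is required (Theorem~\ref{thm:efolower}).
\end{itemize}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Requirement & Range of $\alpha$ & Earlier guarantee & This paper (optimal)\\ \hline
$\alpha$-$\efx$, complete & $(0,1/2]$ & $1/(1+\alpha)$ \cite{fmp} & $(1+\alpha)^{-(1-1/n)}$\\ \hline
$\alpha$-$\efx$, partial & $(1/2,1]$ & $1/2$ \cite{bs} & $(1+\alpha)^{-(1-1/n)}$\\ \hline
$\alpha$-$\efo$, complete & $(1/2,1]$ & $1/2$ \cite{bs} & $(1+\alpha)^{-(1-1/n)}$\\ \hline
\end{tabular}
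\caption{Fractions of the maximum Nash welfare for subadditive valuations. For $\alpha\le1/2$ and $\alpha=1$ we only sharpen the dependence on $n$. The main improvement is for $1/2<\alpha<1$.}
\label{tab:results}
\end{table}

Our main algorithm builds on two known ideas. From Caragiannis et al.\ \cite{cgh} we take the idea of shrinking the bundles of an efficient allocation while keeping every shrunken bundle assigned to some agent. From Garg et al.\ \cite{garg} and Feldman et al.\ \cite{fmp} we take the idea of letting an envious agent carry off part of a bundle, using subadditivity to show that the owner can make do with the rest.

The welfare accounting is as follows. Trimming a home costs its owner a factor of at most $1+\alpha$. Cutting a piece out of a reserve lowers the owner's target by a factor of $(1+\alpha)/\alpha$, but an agent leaves an intact home only if she gains a factor of $1/\alpha$. So each trimmed home and each piece costs $1+\alpha$ on balance, \emph{provided that all of them are held}. Since each agent holds one lot, there are then at most $n$ such costs.

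The difficulty is to keep them all held. When an owner loses a piece, she assembles a new home from what remains. An agent who settled earlier may strongly envy this new home. If she moves there, she abandons a lot whose cost has already been paid, and this can happen many times. The menu prevents it. Each agent compares her home with \emph{every} cheap subset of every reserve, including sets that currently lie in no lot. Each new home is chosen to be inclusion-minimal, which makes all of its proper subsets cheap subsets of the old reserve. Hence the menu never gains a set, and no agent ever abandons a lot voluntarily.

Some questions remain. Our results are existential: finding an agent's best set on the menu is an exhaustive search, and we do not claim a polynomial running time. For $\alpha>1/2$ our $\alpha$-$\efx$ allocations are partial. This cannot be avoided when $\alpha$ is close to $1$ \cite{noefx}, and we do not address the range in which complete $\alpha$-$\efx$ allocations exist. Finally, we determine the tradeoff for $\alpha$-$\efo$ only when $\alpha>1/2$. There is no loss for $\alpha\le1/4$ \cite{wlg}, and we leave the range $1/4<\alpha\le1/2$ open.

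\section{Further Related Work}\label{sec:related}

\paragraph{Approximate $\efx$.}
Plaut and Roughgarden \cite{pr} proved that complete $\frac12$-$\efx$ allocations exist for subadditive valuations. Akrami et al.\ \cite{noefx} showed that complete $\efx$ allocations need not exist, and that for subadditive valuations this persists for $\alpha$-$\efx$ when $\alpha$ is close enough to $1$. For additive valuations, Amanatidis et al.\ \cite{birds} obtained the factor $0.618$, and HV \cite{hv} recently obtained $1/\sqrt2$.

\paragraph{$\efx$ with Charity.}
Chaudhury et al.\ \cite{charity} showed that for monotone valuations there is an $\efx$ allocation whose pool is unenvied and has fewer than $n$ goods. Their updates never make an agent worse off, which is why we can use them in Section~\ref{sec:complete}.

\paragraph{$\efx$ and Efficiency.}
For additive valuations, Feldman et al.\ \cite{fmp} also attain the fraction $1/(1+\alpha)$ with complete allocations when $\alpha\le0.618$. Mahabadi et al.\ \cite{pareto} show that approximate $\efx$ can conflict with Pareto optimality even when all values are positive. Lim et al.\ \cite{cost} study the cost of $\efx$ for generalized means when there are few more goods than agents. Without fairness constraints, Dobzinski et al.\ \cite{dlrv} approximate the Nash welfare of subadditive agents within a constant factor using demand queries.

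\section{A Warmup: The Price of $\alpha$-$\efx$ and $\alpha$-$\efo$}\label{sec:lower}

We begin with the limits on what can be guaranteed. The first construction is the one behind the impossibility results of \cite{cgh,fmp}. We include it to record the dependence on $n$.

\begin{theorem}\label{thm:efxlower}
For every $n$ and every $\mu\in(0,\alpha)$, there is an additive instance with $n$ agents and $\mnw>0$ in which every $\alpha$-$\efx$ allocation has Nash welfare at most $(1+\mu)^{-(1-1/n)}\cdot\mnw$.
\end{theorem}
\begin{proof}
The goods are $a_1,\dots,a_{n-1}$ and $b_1,\dots,b_n$. Every agent values each $a_j$ at $1$. Agent $i$ values $b_i$ at $\mu$ and every other $b_j$ at $0$. Giving $\{a_i,b_i\}$ to each $i<n$ and $\{b_n\}$ to agent $n$ shows that $\mnw^n\ge\mu(1+\mu)^{n-1}$.

In an $\alpha$-$\efx$ allocation, some agent $k$ receives none of the goods $a_j$, so her value is at most $\mu<\alpha$. If a bundle contained some $a_j$ and another good, it would still be worth at least $1$ to $k$ after that other good is removed. Hence every bundle that contains some $a_j$ is a singleton. All values are therefore at most $1$, and their product is at most $\mu$.
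\end{proof}

For additive valuations $\efo$ costs nothing. For subadditive valuations and $\alpha>1/2$, the next theorem shows that $\alpha$-$\efo$ is as expensive as $\alpha$-$\efx$.

\begin{theorem}\label{thm:efolower}
Let $\alpha>1/2$. For every $n$ and every $\mu\in[1/2,\alpha)$, there is a subadditive instance with $n$ agents and $\mnw>0$ in which every $\alpha$-$\efo$ allocation, complete or not, has Nash welfare at most $(1+\mu)^{-(1-1/n)}\cdot\mnw$.
\end{theorem}
\begin{proof}
The goods form blocks $G_1,\dots,G_{n-1}$ of three goods each, and a block $G_n$ with one good. Let $v_i(S)=\max_j h_{ij}(|S\cap G_j|)$, where
\[
h_{ij}(0)=0,\qquad h_{ij}(1)=\mu,\qquad h_{ij}(2)=1,\qquad
h_{ij}(3)=\begin{cases}1+\mu&\text{if }i=j,\\ 1&\text{otherwise.}\end{cases}
\]
Each $h_{ij}$ is nondecreasing and satisfies $h_{ij}(2)\le2h_{ij}(1)$ and $h_{ij}(3)\le h_{ij}(1)+h_{ij}(2)$. So $v_i$ is a maximum of monotone subadditive functions, and is itself monotone and subadditive. Giving $G_i$ to agent $i$ shows that $\mnw^n\ge\mu(1+\mu)^{n-1}$.

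Consider an $\alpha$-$\efo$ allocation. For each of the $n-1$ large blocks, at most one agent receives two or more of its goods. Hence some agent $k$ has value at most $\mu<\alpha$. A bundle containing a whole large block would be worth at least $1$ to $k$ after the removal of any good, so there is no such bundle. All values are therefore at most $1$, and their product is at most $\mu$.
\end{proof}

Letting $\mu$ tend to $\alpha$ shows that the fraction $(1+\alpha)^{-(1-1/n)}$ cannot be improved in either setting.

\section{$\alpha$-$\efx$ with Optimal Nash Welfare for Subadditive Valuations}\label{sec:main}

Let $A$ be an allocation with $v_j(A_j)>0$ for all $j$. In the initial state, $\ell_j=0$ and $H_j=R_j=A_j$ for every $j$, there are no pieces, and all agents are idle. We write $X_k$ for the lot held by agent $k$, if she has one. The algorithm preserves four properties, all of which hold initially.

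\begin{enumerate}[label=(\roman*)]
\item\label{p:sets} The reserves and the pieces are pairwise disjoint, and $|\pieces|=\sum_j\ell_j$. For every $j$ we have $v_j(R_j)\ge t_j$ and $v_j(H_j)\ge f_j$.
\item\label{p:held} Every piece and every trimmed home has a holder.
\item\label{p:menu} If agent $k$ is not idle, then $v_k(X_k)\ge\alpha\,v_k(T)$ for every set $T$ on the menu.
\item\label{p:away} If agent $k$ is away, then $v_k(X_k)\ge f_k$. If in addition $H_k$ is intact, then $v_k(X_k)\ge t_k/\alpha$.
\end{enumerate}

We call a state \emph{valid} if it has all four properties. The potential is
\[
\phi=\Big[\,|\pieces|,\ \ -\sum_{\text{lots }L}|L|,\ \ \text{number of agents at home}\,\Big].
\]
In a valid state $|\pieces|\le n$ by Property~\ref{p:held}, so $\phi$ takes finitely many values.

No rule is applicable if no agent is idle. Otherwise, let $i$ be the idle agent with the smallest index, and let $S$ be a set on the menu that maximizes $v_i$. The four rules refer to this $i$ and this $S$. To \emph{evict} the holder of a lot means to make her idle; if the lot has no holder, nothing happens.

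\subsection{Update Rule 1}

This rule is applicable if $v_i(H_i)\ge\alpha\,v_i(S)$. We evict the holder of $H_i$, and agent $i$ takes $H_i$.

\begin{lemma}\label{lem:r1}
Applying Rule 1 to a valid state gives a valid state and increases $\phi$.
\end{lemma}
\begin{proof}
No set or level changes, so Property~\ref{p:sets} is preserved and the menu stays the same. Every lot that had a holder still has one, which gives Property~\ref{p:held}. Agent $i$ satisfies Property~\ref{p:menu} by the condition of the rule and the choice of $S$, and she is not away. Every other agent keeps her lot or becomes idle, so Properties~\ref{p:menu} and~\ref{p:away} continue to hold for her. An agent evicted from $H_i$ was not at home, so the number of agents at home increases by one.
\end{proof}

The other three rules all give $S$ to agent $i$. The next lemma collects what they have in common.

\begin{lemma}\label{lem:common}
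Suppose that the state is valid, that agent $i$ is idle, and that Rule 1 is not applicable. Then $S$ is nonempty, and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $S$ is a proper subset of a piece;
\item $S$ is a proper subset of $H_j$ for some $j\ne i$, and $v_j(S)\ge f_j$;
\item $S$ is a cheap subset of $R_j$ for some $j\ne i$.
\end{enumerate}
Moreover, consider an update that gives $S$ to agent $i$, leaves $\ell_i,R_i,H_i$ unchanged, adds no set to the menu, and lets every other agent either keep her lot unchanged or be idle. After this update, Property~\ref{p:menu} holds for all agents, and Property~\ref{p:away} holds for agent $i$.
\end{lemma}
\begin{proof}
Since Rule 1 is not applicable,
\begin{equation}\label{eq:gain}
v_i(S)\ >\ v_i(H_i)/\alpha\ \ge\ v_i(H_i)\ \ge\ f_i\ >\ 0 .
\end{equation}
So $S$ is nonempty, is not a subset of $H_i$, and is not a cheap subset of $R_i$. As $S$ is on the menu, it is a proper subset of a piece, a proper subset of some $H_j$ with $j\ne i$, or a cheap subset of some $R_j$ with $j\ne i$. A proper subset of $H_j$ that does not satisfy (b) satisfies (c).

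Now consider the update. Agent $i$ holds her best set on the old menu, and the new menu is contained in the old one. So Property~\ref{p:menu} holds for her, and it persists for the others. By \eqref{eq:gain} we have $v_i(S)\ge f_i$. If $H_i$ is intact, then also $v_i(S)>v_i(R_i)/\alpha\ge t_i/\alpha$. This is Property~\ref{p:away} for agent $i$.
\end{proof}

\subsection{Update Rule 2}

This rule is applicable if $S$ is a proper subset of a piece $P$. We evict the holder of $P$, replace $P$ by $S$ in $\pieces$, and give $S$ to agent $i$.

\begin{lemma}\label{lem:r2}
Suppose that Rule 1 is not applicable. Applying Rule 2 to a valid state gives a valid state and increases $\phi$.
\end{lemma}
\begin{proof}
One piece shrinks and is held by $i$, while all levels, reserves, and homes stay the same. So Properties~\ref{p:sets} and~\ref{p:held} are preserved, and so is Property~\ref{p:away} for the agents other than $i$. Every proper subset of $S$ is a proper subset of $P$, so the menu gains no set. Lemma~\ref{lem:common} gives the remaining properties. The number of pieces is unchanged, and the total size of the lots decreases.
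\end{proof}

\subsection{Update Rule 3}

This rule is applicable if $S$ is a proper subset of $H_j$ for some $j\ne i$, and $v_j(S)\ge f_j$. We evict the holder of $H_j$, set $H'_j=S$, and give $S$ to agent $i$. The reserve and the level of $j$ do not change.

\begin{lemma}\label{lem:r3}
Suppose that Rule 1 is not applicable. Applying Rule 3 to a valid state gives a valid state and increases $\phi$.
\end{lemma}
\begin{proof}
Property~\ref{p:sets} is preserved because $v_j(H'_j)\ge f_j$. The new home is trimmed and is held by $i$, so Property~\ref{p:held} is preserved. The cheap sets stay the same, and every proper subset of $H'_j$ is a proper subset of $H_j$. Thus the menu gains no set, and Lemma~\ref{lem:common} applies.

It remains to check Property~\ref{p:away} for agent $j$, since the level, reserve, and home of every other agent are unchanged. If $j$ is away after the update, then she was away before it and held the same lot, so $v_j(X_j)\ge f_j$. Nothing more is required, because her home is now trimmed. Finally, the number of pieces is unchanged, and the total size of the lots decreases.
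\end{proof}

\subsection{Update Rule 4}

This rule is applicable if $S$ is a cheap subset of $R_j$ for some $j\ne i$. We evict the holder of $H_j$, add $S$ to $\pieces$ as a new piece, and give it to agent $i$. We raise $\ell_j$ by one, so that $t'_j=\alpha f_j$ by \eqref{eq:next}. Then we choose an inclusion-minimal set $R'_j\subseteq R_j\setminus S$ with $v_j(R'_j)\ge t'_j$, and we set $H'_j=R'_j$. The new home has no holder.

\begin{lemma}\label{lem:r4}
Suppose that Rule 1 is not applicable. Rule 4 is well defined on a valid state, and applying it gives a valid state and increases $\phi$.
\end{lemma}
\begin{proof}
By subadditivity and \eqref{eq:next},
\begin{equation}\label{eq:subadd}
v_j(R_j\setminus S)\ \ge\ v_j(R_j)-v_j(S)\ >\ t_j-f_j\ =\ t'_j .
\end{equation}
Hence the set $R'_j$ exists, and it is nonempty because $t'_j>0$. The sets $S$ and $R'_j$ are disjoint subsets of $R_j$. Both $|\pieces|$ and $\sum_k\ell_k$ increase by one, and $v_j(H'_j)=v_j(R'_j)\ge t'_j\ge f'_j$. This proves Property~\ref{p:sets}. The new piece is held by $i$, the old home is no longer a lot, and the new home is intact. This proves Property~\ref{p:held}.

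Next we show that the menu gains no set. A set $T$ that could be new is of one of three kinds.
\begin{itemize}
\item If $T$ is a proper subset of the piece $S$, then $v_j(T)\le v_j(S)<f_j$.
\item If $T$ is a proper subset of $H'_j=R'_j$, then $v_j(T)<t'_j=\alpha f_j\le f_j$, by the minimality of $R'_j$.
\item If $T$ is a cheap subset of $R'_j$ in the new state, then $v_j(T)<f'_j<f_j$.
\end{itemize}
In each case $T$ was a cheap subset of $R_j$ before the update, so it was already on the menu. Hence Lemma~\ref{lem:common} applies.

It remains to check Property~\ref{p:away} for agent $j$. If she is away after the update, then she was away before it and held the same lot. Therefore
\[
v_j(X_j)\ \ge\ f_j\ =\ t'_j/\alpha\ \ge\ f'_j ,
\]
which is what the property requires for her new, intact home. Finally, $|\pieces|$ increases.
\end{proof}

\subsection{Final Step}

By Lemma~\ref{lem:common}, some rule is applicable whenever an agent is idle. By Lemmas~\ref{lem:r1}, \ref{lem:r2}, \ref{lem:r3}, and~\ref{lem:r4}, the loop therefore ends in a valid state in which every agent holds a lot. In the final step, each agent receives her lot, and all other goods go to the pool. The lots are pairwise disjoint by Property~\ref{p:sets}, so this is an allocation.

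\begin{theorem}\label{thm:main}
Suppose that the valuations are monotone and subadditive, and let $\alpha\in(0,1]$. For every allocation $A$, there is an $\alpha$-$\efx$ allocation $X$ with
\[
\nsw(X)\ \ge\ (1+\alpha)^{-(1-1/n)}\cdot\nsw(A).
\]
\end{theorem}
\begin{proof}
If $\nsw(A)=0$, we leave all goods in the pool. Otherwise, let $X$ be the output of the algorithm. For every $j$ and $g\in X_j$, the set $X_j\setminus\{g\}$ is a proper subset of a lot, so it is on the menu. By Property~\ref{p:menu}, $X$ is $\alpha$-$\efx$.

To bound the welfare, consider the state \emph{just before the last update}. In the rest of the proof, all homes, pieces, targets, and floors refer to this state. The last update gives a lot to one agent $i$ and leaves nobody idle. So $i$ is the only idle agent in this state, the update evicts nobody, and every agent $k\ne i$ already holds her final bundle $X_k$.

Let $p$ be the number of pieces and $q$ the number of trimmed homes. By Property~\ref{p:held}, these lots are held by $p+q$ distinct agents other than $i$. Hence
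\[
p+q\le n-1 .
\]
At most $q$ of these holders have a trimmed home. So at least $p$ of them have an intact home, and each of those is away.

We now bound the final values. For agent $i$ we have $v_i(X_i)\ge v_i(H_i)$, since she either takes $H_i$ or takes a set satisfying \eqref{eq:gain}. Together with Properties~\ref{p:sets} and~\ref{p:away}, this gives the following.
\begin{itemize}
\item Each of the $q$ agents $k$ with a trimmed home has $v_k(X_k)\ge f_k=t_k/(1+\alpha)$.
\item Each agent $k$ with an intact home has $v_k(X_k)\ge t_k$.
\item At least $p$ agents $k$ with an intact home have $v_k(X_k)\ge t_k/\alpha$.
\end{itemize}
Since $\sum_k\ell_k=p$, we conclude that
\begin{align*}
\prod_{k=1}^n v_k(X_k)
&\ \ge\ (1+\alpha)^{-q}\,\alpha^{-p}\prod_{k=1}^n t_k
\ =\ (1+\alpha)^{-q}\,\alpha^{-p}\Big(\frac{\alpha}{1+\alpha}\Big)^{p}\prod_{k=1}^n v_k(A_k)\\
&\ =\ (1+\alpha)^{-(p+q)}\prod_{k=1}^n v_k(A_k)
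\ \ge\ (1+\alpha)^{-(n-1)}\prod_{k=1}^n v_k(A_k).
\end{align*}
Taking $n$-th roots completes the proof.
\end{proof}

\begin{remark}
Subadditivity was used only in \eqref{eq:subadd}. Suppose instead that $v_j(S\cup T)\le\gamma\,(v_j(S)+v_j(T))$ for some $\gamma\ge1$, and replace $1+\alpha$ by $\gamma(1+\alpha)$ in Definition~\ref{def:state}. Then \eqref{eq:subadd} becomes $v_j(R_j\setminus S)>t_j/\gamma-f_j=\alpha f_j=t'_j$, and the same proof gives the fraction $(\gamma(1+\alpha))^{-(1-1/n)}$. This is again optimal: in the proof of Theorem~\ref{thm:efxlower}, multiply $v_i(S)$ by $\gamma$ whenever $S$ contains $b_i$ and some $a_j$.
\end{remark}

\section{Bounded Charity and Complete Allocations}\label{sec:complete}

The allocation of Theorem~\ref{thm:main} may leave many goods in the pool. We now shrink the pool without making anyone worse off. The rules are those of Chaudhury et al.\ \cite{charity}, and the final step is the procedure of Lipton et al.\ \cite{lipton}. We give the proofs because our starting point is only approximately $\efx$.

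The state is now an allocation $X$. We start from the output of Theorem~\ref{thm:main} for an allocation $A$ of maximum Nash welfare. We maintain that $X$ is $\alpha$-$\efx$ and that no agent's value decreases. The potential is
\[
\phi=\Big[\,\sum_{i=1}^n v_i(X_i),\ \ \sum_{i=1}^n|X_i|\,\Big].
\]

\subsection{Update Rules 1, 2, and 3}

Rule 1 is applicable if the envy graph has a cycle. Each agent on the cycle takes the bundle of her successor. Rule 2 is applicable if the pool is envied. We choose an inclusion-minimal envied subset of the pool and give it to an agent who envies it, returning her old bundle to the pool. Rule 3 is applicable if $X_s\cup\{g\}$ is not envied for some agent $s$ and some $g\in X_0$. We add $g$ to $X_s$.

\begin{lemma}\label{lem:c123}
Each of Rules 1, 2, and 3 preserves $\alpha$-$\efx$, decreases no agent's value, and increases $\phi$.
\end{lemma}
\begin{proof}
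Under Rules 1 and 2, every agent whose bundle changes is strictly better off. Under Rule 3, no value decreases and one more good is allocated. Every bundle after the update is an old bundle, a minimal envied set, or a set that was not envied. All of these are safe by Observation~\ref{obs:safe}.
\end{proof}

\subsection{Update Rule 4}

This rule is applicable if the first three are not and $|X_0|\ge n$. The envy graph is then acyclic. By choosing one incoming edge at each vertex that has one, we obtain a spanning forest rooted at the sources. Let $r(k)$ be the root of the tree that contains agent $k$.

Assign a distinct good $g_s\in X_0$ to each source $s$. Since Rule 3 is not applicable, $X_s\cup\{g_s\}$ is envied. Let $Z_s$ be an inclusion-minimal envied subset of it, and let $c(s)$ be an agent who envies $Z_s$. The map $s\mapsto r(c(s))$ sends sources to sources, so it has a cycle $C$. For each $s\in C$, consider the forest path from $r(c(s))$ to $c(s)$. Agent $c(s)$ takes $Z_s$, and every other agent on the path takes the bundle of her successor. Goods that are no longer in any bundle go to the pool.

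\begin{lemma}\label{lem:c4}
Rule 4 produces an $\alpha$-$\efx$ allocation, decreases no agent's value, and increases $\phi$.
\end{lemma}
\begin{proof}
The map $s\mapsto r(c(s))$ permutes $C$. So the paths lie in different trees, and their first vertices are exactly the sources in $C$. The bundles of these sources are not passed along any path, and the goods $g_s$ are distinct. Hence the sets $Z_s$ for $s\in C$ are disjoint from each other and from all the other new bundles. Every agent on a path receives a set that she envied, and the other agents are unaffected. Each new bundle is an old bundle or a minimal envied set, so it is safe by Observation~\ref{obs:safe}.
\end{proof}

When no rule is applicable, the pool is not envied and has fewer than $n$ goods. This proves the following theorem.

\begin{theorem}\label{thm:charity}
For monotone subadditive valuations and every $\alpha\in(0,1]$, there is an $\alpha$-$\efx$ allocation $X$ such that $|X_0|\le n-1$, no agent envies $X_0$, and $\nsw(X)\ge(1+\alpha)^{-(1-1/n)}\cdot\mnw$.
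\end{theorem}

\subsection{Final Step}

We allocate the remaining goods one at a time. Before each good, we apply Rule 1 until the envy graph is acyclic. We then add the good to the bundle of a source.

\begin{theorem}\label{thm:complete}
For monotone subadditive valuations and every $\alpha\in(0,1]$, there is a complete allocation $X^*$ that is both $\alpha$-$\efo$ and $\min\{\alpha,\frac12\}$-$\efx$, with $\nsw(X^*)\ge(1+\alpha)^{-(1-1/n)}\cdot\mnw$.
\end{theorem}
\begin{proof}
Let $X$ be the allocation of Theorem~\ref{thm:charity}, and let $X^*$ be the result of the final step. No agent's value decreases during this step, which gives the welfare bound.

A bundle of $X^*$ to which no good was added is a bundle of $X$. It is still safe, so it meets both fairness conditions. Any other bundle has the form $B\cup\{g\}$, where $g\in X_0$ is the last good added and $B$ was the bundle of a source at that time. For every agent $k$ we thus have $v_k(B)\le v_k(X^*_k)$, which is the $\efo$ condition for this bundle. We also have $v_k(\{g\})\le v_k(X_0)\le v_k(X_k)\le v_k(X^*_k)$. By subadditivity, $v_k(B\cup\{g\})\le2\,v_k(X^*_k)$, which implies the $\frac12$-$\efx$ condition for this bundle.
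\end{proof}

\end{document}
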